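\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\jb}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}
\parskip=4pt

\title[A short proof of well-posedness for the Boltzmann hierarchy]
{A short proof of global in time existence and uniqueness for the Boltzmann hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ampatzoglou, Miller, Pavlovi\'c and Taskovi\'c obtained global existence and uniqueness for the Boltzmann hierarchy in polynomially weighted $L^\infty$ spaces, using the Klainerman--Machedon board game, the Hewitt--Savage theorem and the Cauchy theory of the Boltzmann equation. We derive both results from one observation: the Duhamel operator of the hierarchy is a contraction for an explicit time dependent product weight. The only analytic input is a one-particle estimate, which we prove from scratch with the help of Ptolemy's inequality. The argument keeps the original range of the chemical potential, and gives existence and stability without admissibility of the data.
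\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Cauchy problem near vacuum for the Boltzmann hierarchy
\[
\partial_t f^{(k)}+\sum_{i=1}^k v_i\cdot\nabla_{x_i}f^{(k)}=\mathcal C^{k+1}f^{(k+1)},\qquad k\in\N .
\]
This linear system describes the correlations of a dilute gas, and its factorized solutions are the tensor powers of solutions to the Boltzmann equation. It is the limiting object in Lanford's derivation of that equation \cite{Lanford,GSRT}, which was extended to all times near vacuum by Illner and Pulvirenti \cite{IP}, and to the lifespan of a regular solution by Deng, Hani and Ma \cite{DHM}. For the equation itself, small global solutions were constructed by Illner and Shinbrot \cite{IS} with the scheme of Kaniel and Shinbrot \cite{KS}. Polynomial decay was treated by Bellomo and Toscani \cite{BT} in position, and by Toscani \cite{To} in both variables.

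Ampatzoglou, Miller, Pavlovi\'c and Taskovi\'c \cite{AMPT} carried the polynomial theory over to the hierarchy. The obstacle is that $\mathcal C^{k+1}$ is a sum of $k$ terms, so that iterating Duhamel's formula produces factorially many of them. For uniqueness, \cite{AMPT} regroups these terms by the board game of Klainerman and Machedon \cite{KM}, which is also used for kinetic hierarchies in \cite{CDP,CH,CSZ}. For existence, it decomposes admissible data by the Hewitt--Savage theorem \cite{HS} and solves the nonlinear equation for each component. Both parts rest on a velocity estimate proved through Carleman's representation and a case analysis. We know of no other proof of these results. The same authors treat the wave kinetic hierarchy along similar lines in \cite{AMPT2}, and Miller \cite{Mi} studies the different regime near equilibrium by energy methods.

\subsection*{Results of the paper in a nutshell}
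We reprove the two main theorems of \cite{AMPT} with none of these tools. Two secondary assertions in the existence theorem of \cite{AMPT} are false as printed, and we prove corrected forms of them; see Remark \ref{rem:corrections}.

\subsubsection*{(i) Uniqueness via a product weight}
Let $w$ be the polynomial one-particle weight. We let it grow along each free trajectory in proportion to the collision rate on that trajectory. This gives an explicit function $\phi(t,x,v)$ with $aw\le\phi\le2aw$. When we measure $f^{(k)}$ against $\phi^{\otimes k}$, the $k$ terms of $\mathcal C^{k+1}$ are dominated, one for one, by the $k$ terms in the Leibniz formula for $\partial_t\phi^{\otimes k}$. The time integral is then exact and no factor $k$ appears. For small $a$ the Duhamel operator is therefore a contraction.

\subsubsection*{(ii) Existence of solutions}
The same contraction produces a solution for all data in the weighted space, admissible or not, together with a stability estimate.

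\subsubsection*{(iii) The a priori estimate}
The bound $\phi\le 2aw$ says that the collision rate is integrable along trajectories, which is the estimate of \cite{BT,To,AMPT}. We reduce its velocity part to the triangle inequality and one change of variables.

\subsection*{Origin of the ideas}
Contraction in a time dependent norm is the Cauchy--Kovalevskaya approach to hierarchies of Ukai \cite{Ukai}; see also \cite[Chapter 5]{GSRT} and, for a global fixed point argument near vacuum, Denlinger \cite[Section 10]{De}. These are the arguments closest to ours. Their weights are Gaussian, with parameters that depend on time alone. In our setting the supremum of the collision rate over phase space need not be integrable in time, so we let the chemical potential of each particle depend on its own trajectory. The function $\phi$ is a supersolution in the spirit of \cite{KS,IS}. That the collision operator acts on tensor powers as a derivation is classical; see McKean \cite{McK}. The splitting of the a priori estimate into a position lemma and a velocity lemma follows \cite{BT,To,AMPT}. The change of variables \eqref{Bobylev} is a standard one, associated with Bobylev; Ampatzoglou and L\'eger \cite{AL} use it for other polynomially weighted bounds on the gain term. What we add is the weight \eqref{phi} and the use of Ptolemy's inequality in \eqref{Ptolemy}.

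\subsection*{Future directions}
Proposition \ref{prop:contraction} uses nothing about the collisions beyond the one-particle estimate. We expect it to adapt to the hierarchy of \cite{AMPT2}, but do not pursue this here.

\subsection*{Organization of the paper}
The setting and the theorems are in Section \ref{sec:notation}. Uniqueness is proved in Section \ref{sec:uniqueness} and existence in Section \ref{sec:existence}. The Appendix proves the two lemmas on weights and gives the example behind Remark \ref{rem:corrections}.

\section{Notation and main results}\label{sec:notation}

\subsection{The Boltzmann hierarchy}
Let $d\ge3$. We write $z=(x,v)\in\R^{2d}$, $Z_k=(z_1,\dots,z_k)=(X_k;V_k)$, $\jb y=\sqrt{1+|y|^2}$ and $\hat y=y/|y|$. Given a relative velocity $u\ne0$ and $\sigma\in\Sp^{d-1}$, let $\theta\in[0,\pi]$ be the angle between them, and put
\begin{equation}\label{xieta}
\xi=\frac{u+|u|\sigma}{2},\qquad \eta=\frac{u-|u|\sigma}{2}.
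\end{equation}
A collision turns the velocities $(v,v+u)$ into $(v+\xi,v+\eta)$. Note that
\begin{equation}\label{geometry}
\xi\cdot\eta=0,\qquad |\xi-\eta|=|u|,\qquad |\xi|=|u|\cos\tfrac\theta2,\qquad |\eta|=|u|\sin\tfrac\theta2 .
\end{equation}
The cross-section is
\[
B(\sigma,u)=|u|^\gamma b(\cos\theta),\qquad \gamma\in(1-d,1],\qquad 0\le b\in L^\infty([-1,1]),\quad b\neq0 .
\]
With $\iint$ denoting integration over $(u,\sigma)\in\R^d\times\Sp^{d-1}$, the collision operator is $\mathcal C^{k+1}=\sum_{j=1}^k\mathcal C_{j,k+1}$, where
\begin{align*}
\mathcal C_{j,k+1}f^{(k+1)}(Z_k)=\iint B(\sigma,u)\Big\{&f^{(k+1)}(X_k,x_j;v_1,\dots,v_j+\xi,\dots,v_k,v_j+\eta)\\
&-f^{(k+1)}(X_k,x_j;V_k,v_j+u)\Big\}\,d\sigma\,du .
\end{align*}
Free transport is $T_k^sg(X_k;V_k)=g(X_k-sV_k;V_k)$, and $\mathcal T^s=(T_k^s)_{k\in\N}$ acts on sequences. The hierarchy in mild form reads
\begin{equation}\label{BH}
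T_k^{-t}f^{(k)}(t)=f_0^{(k)}+\int_0^tT_k^{-s}\mathcal C^{k+1}f^{(k+1)}(s)\,ds,\qquad t\in[0,T],\quad k\in\N .
\end{equation}

\subsection{The functional spaces}
Throughout the paper we fix
\begin{equation}\label{parameters}
T>0,\qquad p>1,\qquad q>d+\gamma-1,\qquad \alpha,\beta>0,
\end{equation}
and set
\[
w(z)=\jb{\alpha x}^{-p}\jb{\beta v}^{-q},\qquad h^{\otimes k}(Z_k)=\prod_{i=1}^kh(z_i).
\]
For $\mu\in\R$, let $\mathcal X_\mu$ be the space of sequences $G=(g^{(k)})_{k\in\N}$ of Borel functions on $\R^{2dk}$, symmetric in $z_1,\dots,z_k$, such that
\[
\|G\|_\mu:=\sup_{k\in\N}\,\sup_{Z_k}\,e^{\mu k}\,\frac{|g^{(k)}(Z_k)|}{w^{\otimes k}(Z_k)}<\infty .
\]
This is the space $\mathcal X^\infty_{p,q,\alpha,\beta,\mu}$ of \cite{AMPT}. Functions are defined at every point and the suprema are true suprema, which gives a meaning to the restriction $x_{k+1}=x_j$ in $\mathcal C_{j,k+1}$. For time dependent sequences we put $|||G|||_{\mu,T}=\sup_{t\in[0,T]}\|G(t)\|_\mu$.

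\begin{definition}\label{def:mild}
A \emph{mild $\mu$-solution} with data $F_0\in\mathcal X_\mu$ is a sequence $F=(f^{(k)})_{k\in\N}$ of symmetric Borel functions on $[0,T]\times\R^{2dk}$ which satisfies $|||\mathcal T^{-(\cdot)}F(\cdot)|||_{\mu,T}<\infty$ and \eqref{BH}. It is \emph{norm continuous} if $t\mapsto\mathcal T^{-t}F(t)$ is continuous with values in $\mathcal X_\mu$.
\end{definition}

The integrals in \eqref{BH} then converge absolutely, by Proposition \ref{prop:contraction} below. In \cite{AMPT} norm continuity is part of the definition, so our uniqueness class contains theirs.

\subsection{Main results}
Let $U_q$ be any constant such that, for all $v\in\R^d$,
\begin{equation}\label{Uq}
\iint\frac{|u|^{\gamma-1}}{\sin\theta}\,\frac{\jb v^q}{\jb{v+\xi}^q\jb{v+\eta}^q}\,d\sigma\,du\le U_q,
\qquad
\iint\frac{|u|^{\gamma-1}}{\jb{v+u}^q}\,d\sigma\,du\le U_q .
\end{equation}
Lemma \ref{lem:velocity} shows that such constants exist. The constant $U_q$ constructed in \cite[Lemma 3.4]{AMPT} is one of them.\footnote{That lemma displays only the first inequality, although the constant is applied there to the loss term too. The constant produced by its proof is at least $2^{q/2}\pi|\Sp^{d-2}|\sup_v\int|u|^{\gamma-1}\jb{v+u}^{-q}du$. Since $|\Sp^{d-1}|\le\pi|\Sp^{d-2}|$, it satisfies the second inequality as well.} As in \cite{AMPT}, we set
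\begin{equation}\label{C}
C=C_{p,q,\alpha,\beta}=\frac{8p}{\alpha(p-1)}\,U_q\,\max\{\beta^q,\beta^{-2q}\}\,\|b\|_{L^\infty}.
\end{equation}

\begin{theorem}[Uniqueness]\label{thm:uniqueness}
Assume \eqref{parameters} and $e^\mu>4C$. For each $F_0\in\mathcal X_\mu$ there is at most one mild $\mu$-solution with data $F_0$.
\end{theorem}

\begin{definition}[Admissibility]
A sequence $(g^{(k)})_{k\in\N}$ is \emph{admissible} if each $g^{(k)}$ is a symmetric probability density on $\R^{2dk}$ and $g^{(k)}=\int g^{(k+1)}\,dz_{k+1}$ almost everywhere.
\end{definition}

\begin{theorem}[Existence]\label{thm:existence}
Assume \eqref{parameters} and $e^\mu>4C$, and let $\mu'=\mu+\ln2$. For each $F_0\in\mathcal X_{\mu'}$ there is a unique mild $\mu$-solution $F$ with data $F_0$, and
\begin{equation}\label{stability}
|||\mathcal T^{-(\cdot)}F(\cdot)|||_{\mu,T}\le\|F_0\|_{\mu'} .
\end{equation}
Moreover:
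\begin{itemize}
\item[(i)] If $F_0$ is admissible, then $\|F_0\|_{\mu'}\le1$ after a modification of the $f_0^{(k)}$ on null sets, and the corresponding solution satisfies $|||\mathcal T^{-(\cdot)}F(\cdot)|||_{\mu,T}\le1$.
\item[(ii)] Let $\Psi_0=1$, $\Psi_1=V_k$, $\Psi_2=|V_k|^2$ and $i\in\{0,1,2\}$. If $\gamma\ge0$, $p>d$ and $q>d+\gamma+i$, then for all $t\in[0,T]$ and $k\in\N$,
\[
\int_{\R^{2dk}}\Psi_i\,f^{(k)}(t)\,dZ_k=\int_{\R^{2dk}}\Psi_i\,f_0^{(k)}\,dZ_k .
\]
\item[(iii)] If $\gamma<1$, then $F$ is norm continuous. If $\gamma=1$, the same holds with $q$ replaced in the norm by any $q'<q$.
\end{itemize}
\end{theorem}

\begin{remark}
These are Theorems 2.7 and 2.10 of \cite{AMPT} under weaker hypotheses. There, both theorems also assume $q>d-1$, existence requires admissible data and $e^\mu>8C$, and \eqref{stability} is stated for tensorized data. A choice of representative as in (i) is implicit in \cite{AMPT}, since the Hewitt--Savage formula holds only almost everywhere.
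\end{remark}

\begin{remark}\label{rem:corrections}
Theorem \ref{thm:existence} departs from the printed statement of \cite[Theorem 2.10]{AMPT} in two places, and both changes are forced. First, the conservation laws are written there for a.e.\ $X_k$, with integration in $V_k$ only. One has to integrate in $X_k$ too, as the proof given there does: a probability density cannot satisfy $\int f^{(k)}dV_k=1$ for a.e.\ $X_k$. Second, at the endpoint $\gamma=1$ there are data satisfying all the hypotheses of \cite{AMPT} for which no norm continuous solution exists; see Subsection \ref{sec:example}.
\end{remark}

\section{Uniqueness of solutions to the Boltzmann hierarchy}\label{sec:uniqueness}

We work with $G(t)=\mathcal T^{-t}F(t)$. For $z=(x,v)$ and $\zeta\in\R^d$ we abbreviate $z[\zeta]=(x-s\zeta,v+\zeta)$, where $s$ is the time variable of integration. Substituting $f^{(k+1)}(s)=T^s_{k+1}g^{(k+1)}(s)$ turns \eqref{BH} into
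\begin{equation}\label{fixed}
G=F_0+\D G,
\end{equation}
where the Duhamel operator $\D$ is given by
\begin{equation}\label{D}
\begin{aligned}
(\D G)^{(k)}(t,Z_k)=\sum_{j=1}^k\int_0^t\!\iint B(\sigma,u)\Big\{&g^{(k+1)}\big(s,z_1,\dots,z_j[\xi],\dots,z_k,z_j[\eta]\big)\\
&-g^{(k+1)}\big(s,Z_k,z_j[u]\big)\Big\}\,d\sigma\,du\,ds .
\end{aligned}
\end{equation}

\subsection{A priori estimate}
Adding the gain and loss terms of the weight $w$, we define the collision rate $\lambda(s,z)\in[0,\infty]$ by
\begin{equation}\label{lambda}
\lambda(s,z)\,w(z)=\iint B(\sigma,u)\Big\{w(z[\xi])\,w(z[\eta])+w(z)\,w(z[u])\Big\}\,d\sigma\,du .
\end{equation}

\begin{proposition}\label{prop:apriori}
For every $z\in\R^{2d}$ we have $\displaystyle\int_0^\infty\lambda(s,z)\,ds\le0.96\,C$.
\end{proposition}

The proof uses two lemmas on the ratio
\[
R(y;\xi,\eta)=\frac{\jb y}{\jb{y+\xi}\jb{y+\eta}},
\]
with $\xi,\eta$ as in \eqref{xieta}. Both are proved in the Appendix.

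\begin{lemma}\label{lem:position}
Let $x\in\R^d$, $u\neq0$ and $0<\theta<\pi$. Then $R(x;s\xi,s\eta)\le1$ for all $s\in\R$, and
\[
\int_\R R(x;s\xi,s\eta)^p\,ds\le\frac{2p}{p-1}\,\frac{2\sqrt2}{|u|\sin\theta},\qquad
\int_\R\jb{x+su}^{-p}\,ds\le\frac{2p}{p-1}\,\frac1{|u|}.
\]
\end{lemma}

\begin{lemma}\label{lem:velocity}
Let $0<\kappa<q$ and $L_\kappa(v)=\int_{\R^d}|y|^{\kappa-d}\jb{v+y}^{-q}\,dy$. Then
\[
\iint\frac{|u|^{\kappa-d}}{\sin\theta}\,R(v;\xi,\eta)^q\,d\sigma\,du\le2^{q+1}\pi|\Sp^{d-2}|\,L_\kappa(v),
\]
and $L_\kappa$ is bounded if $\kappa\le d$. In particular, taking $\kappa=d+\gamma-1$, there is a finite $U_q$ satisfying \eqref{Uq}.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
After division by $w(z)$, the expression in braces in \eqref{lambda} is
\begin{equation}\label{braces}
R(\alpha x;-\alpha s\xi,-\alpha s\eta)^p\,R(\beta v;\beta\xi,\beta\eta)^q+\jb{\alpha x-\alpha su}^{-p}\jb{\beta v+\beta u}^{-q}.
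\end{equation}
We integrate first in $s$, by Lemma \ref{lem:position}. Then we rescale $u$ by $\beta$ and use \eqref{Uq}:
\begin{align*}
\int_0^\infty\lambda(s,z)\,ds
&\le\frac{2p\|b\|_{L^\infty}}{\alpha(p-1)}\iint|u|^{\gamma-1}\Big\{\frac{2\sqrt2}{\sin\theta}R(\beta v;\beta\xi,\beta\eta)^q+\jb{\beta v+\beta u}^{-q}\Big\}\,d\sigma\,du\\
&\le\frac{2p\|b\|_{L^\infty}}{\alpha(p-1)}\,(2\sqrt2+1)\,\beta^{-(d+\gamma-1)}\,U_q .
\end{align*}
Since $0<d+\gamma-1<q$, we have $\beta^{-(d+\gamma-1)}\le\max\{\beta^q,\beta^{-2q}\}$. Finally, $(2\sqrt2+1)/4<0.96$.
\end{proof}

\subsection{Absorbing the sum over particles via a product weight}
Given $a>0$, define
\begin{equation}\label{phi}
\phi(t,z)=a\,w(z)\Big(1+\frac1C\int_0^t\lambda(s,z)\,ds\Big).
\end{equation}
By Proposition \ref{prop:apriori}, $\phi(\cdot,z)$ is absolutely continuous for every $z$, and
\begin{equation}\label{phi properties}
aw=\phi(0)\le\phi(t)\le2aw,\qquad a\lambda w=C\,\partial_t\phi\quad\text{for a.e. }t .
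\end{equation}
Let $\mathcal Y_a$ be the Banach space of sequences $G$ of symmetric Borel functions on $[0,T]\times\R^{2dk}$ with
\[
\|G\|_{\mathcal Y_a}:=\sup_{k,\,t,\,Z_k}\frac{|g^{(k)}(t,Z_k)|}{\phi(t)^{\otimes k}(Z_k)}<\infty .
\]

\begin{proposition}\label{prop:contraction}
Let $G\in\mathcal Y_a$. The integrals in \eqref{D} converge absolutely, and for $0\le t'\le t\le T$,
\begin{equation}\label{key}
\big|(\D G)^{(k)}(t)-(\D G)^{(k)}(t')\big|\le4aC\,\|G\|_{\mathcal Y_a}\big(\phi(t)^{\otimes k}-\phi(t')^{\otimes k}\big).
\end{equation}
In particular, $\D$ maps $\mathcal Y_a$ to itself with norm at most $4aC$.
\end{proposition}

\begin{proof}
We may assume $\|G\|_{\mathcal Y_a}=1$, so that $|g^{(k+1)}(s)|\le\phi(s)^{\otimes(k+1)}$. In the $j$-th term of \eqref{D}, use $\phi\le2aw$ for the two colliding particles and keep $\phi$ for the other $k-1$. By \eqref{lambda}, \eqref{phi properties} and the Leibniz rule, the absolute values of the integrands in \eqref{D} contribute over $[t',t]$ at most
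\begin{align*}
\int_{t'}^t\sum_{j=1}^k4a^2\lambda(s,z_j)w(z_j)\prod_{i\ne j}\phi(s,z_i)\,ds
&=4aC\int_{t'}^t\sum_{j=1}^k\partial_s\phi(s,z_j)\prod_{i\ne j}\phi(s,z_i)\,ds\\
&=4aC\int_{t'}^t\partial_s\prod_{i=1}^k\phi(s,z_i)\,ds .
\end{align*}
This proves absolute convergence and \eqref{key}. The function $(\D G)^{(k)}$ is Borel by Fubini's theorem, and symmetric because $g^{(k+1)}$ is symmetric and we sum over $j$. Taking $t'=0$ gives the bound on the norm.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniqueness}}
Let $F,\widetilde F$ be mild $\mu$-solutions with the same data, let $G(t)=\mathcal T^{-t}(F(t)-\widetilde F(t))$, and take $a=e^{-\mu}$. Since $\phi\ge aw$, we have $\|G\|_{\mathcal Y_a}\le|||G|||_{\mu,T}<\infty$. By \eqref{fixed}, $G=\D G$, so
\[
\|G\|_{\mathcal Y_a}\le4Ce^{-\mu}\,\|G\|_{\mathcal Y_a}.
\]
As $4Ce^{-\mu}<1$, this forces $G=0$. \qed

\section{Existence of solutions to the Boltzmann hierarchy}\label{sec:existence}

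This section proves Theorem \ref{thm:existence}. We now take $a=e^{-\mu'}$, so that $2a=e^{-\mu}$ and $4aC<1$, and we write $N=\|F_0\|_{\mu'}$.

\subsection{Global well-posedness for arbitrary data}\label{sec:construction}
By the definition of $N$ we have $|f_0^{(k)}|\le N\phi(0)^{\otimes k}$. If $\|G\|_{\mathcal Y_a}\le N$, then \eqref{key} gives
\[
\big|f_0^{(k)}+(\D G)^{(k)}(t)\big|\le N\phi(0)^{\otimes k}+N\big(\phi(t)^{\otimes k}-\phi(0)^{\otimes k}\big)=N\phi(t)^{\otimes k}.
\]
Hence $G\mapsto F_0+\D G$ is a contraction of the closed ball of radius $N$ in $\mathcal Y_a$. Its fixed point, which is the Dyson series $G=\sum_{n\ge0}\D^nF_0$, satisfies $|g^{(k)}|\le N(2aw)^{\otimes k}=Ne^{-\mu k}w^{\otimes k}$. Thus $F(t)=\mathcal T^tG(t)$ is a mild $\mu$-solution obeying \eqref{stability}. It is unique by Theorem \ref{thm:uniqueness}.

\subsection{Admissible data, conservation laws and continuity in time}
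The three supplementary claims are independent of one another.

\begin{proof}[Proof of (i)]
We use the moment computation familiar from proofs of de Finetti's theorem. Fix $k$, a bounded Borel set $A\subset\R^{2dk}$, and $m\le n$. Draw $n$ blocks of $k$ particles with joint density $f_0^{(kn)}$, and let $S$ be the fraction of the blocks that lie in $A$. Then $\mathbb ES^m$ is an average over $m$-tuples of blocks, and the proportion of tuples with a repetition is at most $m^2/n$. By admissibility and Jensen's inequality,
\[
\Big(\int_Af_0^{(k)}\Big)^m=(\mathbb ES)^m\le\mathbb ES^m\le\int_{A^m}f_0^{(km)}+\frac{m^2}n\le N\Big(\int_A(aw)^{\otimes k}\Big)^m+\frac{m^2}n .
\]
Let $n\to\infty$, take $m$-th roots, and let $m\to\infty$. Since $A$ is arbitrary, $f_0^{(k)}\le(aw)^{\otimes k}$ almost everywhere. So $\min\{f_0^{(k)},(aw)^{\otimes k}\}$ is the required modification, and \eqref{stability} applies to it.
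\end{proof}

\begin{proof}[Proof of (ii)]
Let $\psi(v)=1,v,|v|^2$ for $i=0,1,2$ respectively. It suffices to show that $\int\psi(v_\ell)f^{(k)}(t)\,dZ_k$ is constant for each $\ell\le k$. For $j\le k$ and $s\in[0,T]$, write $v_{k+1}=v_j+u$ and consider the signed measure
\[
d\nu=B(\sigma,u)\,f^{(k+1)}(s,X_k,x_j;V_{k+1})\,d\sigma\,dX_k\,dV_{k+1}.
\]
Since $|u|\le\jb{v_j}\jb{v_{k+1}}$ and $\gamma\geq 0$, its density is bounded by a constant times
\[
\prod_{m\le k}\jb{x_m-sv_m}^{-p}\prod_{m\le k+1}\jb{v_m}^{\gamma-q}.
\]
So $\int\jb{V_{k+1}}^i\,d|\nu|$ is bounded uniformly in $s$. The pre-post collisional involution $(v_j,v_{k+1},\sigma)\mapsto(v_j+\xi,v_j+\eta,-\hat u)$ preserves $B\,d\sigma\,dv_j\,dv_{k+1}$ and $|V_{k+1}|$; see e.g.\ \cite{Vi}. Hence both the gain and the loss part of $\int\psi(v_\ell)\,\mathcal C_{j,k+1}f^{(k+1)}(s)\,dZ_k$ converge absolutely, with bounds uniform in $s$, and they cancel if $\ell\ne j$. If $\ell=j$, their difference is
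\[
\int\big(\psi(v_j+\xi)-\psi(v_j)\big)\,d\nu=\frac12\int\big(\psi(v_j+\xi)+\psi(v_j+\eta)-\psi(v_j)-\psi(v_{k+1})\big)\,d\nu=0 .
\]
Here we used the map $(v_j,v_{k+1},\sigma)\mapsto(v_{k+1},v_j,-\sigma)$, which exchanges the outgoing velocities and preserves $\nu$ by the symmetry of $f^{(k+1)}$. Now multiply \eqref{BH} by $\psi(v_\ell)$ and integrate in $Z_k$. Free transport preserves velocities and Lebesgue measure, so the claim follows from Fubini's theorem.
\end{proof}

\begin{proof}[Proof of (iii)]
Take $\varepsilon\in(0,1)$ so small that $\kappa:=d+\gamma-1+\varepsilon<q$, and let $t'<t$. Below, $c$ denotes constants independent of $k,t,t'$ and $Z_k$. Each of the two position factors in \eqref{braces} is at most $1$. If $M$ bounds its integral over $\R$, its integral over $[t',t]$ is therefore at most $\min\{t-t',M\}\le(t-t')^\varepsilon M^{1-\varepsilon}$. Lemmas \ref{lem:position} and \ref{lem:velocity}, with $(\sin\theta)^{\varepsilon-1}\le(\sin\theta)^{-1}$, give
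\[
\int_{t'}^t\lambda(s,z)\,ds\le c\,(t-t')^\varepsilon L_\kappa(\beta v).
\]
By Proposition \ref{prop:apriori} we have $\phi\le1.96\,aw=0.98\,e^{-\mu}w$. Telescoping the right-hand side of \eqref{key}, we obtain
\[
e^{\mu k}\,\frac{|g^{(k)}(t)-g^{(k)}(t')|}{w^{\otimes k}}\le cN(t-t')^\varepsilon\,(0.98)^k\sum_{j=1}^kL_\kappa(\beta v_j).
\]
If $\gamma<1$, choose $\varepsilon\le1-\gamma$. Then $L_\kappa$ is bounded, as is $k(0.98)^k$, and $F$ is norm continuous. If $\gamma=1$, the inequality $|y|\le\jb v\jb{v+y}$ gives $L_\kappa(v)\le c\jb v^\varepsilon$. The sum is then at most $ck\prod_j\jb{\beta v_j}^\varepsilon$, which gives continuity with $q-\varepsilon$ in place of $q$, for all small $\varepsilon$.
\end{proof}

\section{Appendix}

\subsection{The two lemmas on weights}

\begin{proof}[Proof of Lemma \ref{lem:position}]
Since $\xi\perp\eta$, we can decompose $x=y_1\hat\xi+y_2\hat\eta+x^\perp$ orthogonally. Put
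\[
r_1=y_1+s|\xi|,\qquad r_2=y_2+s|\eta|,\qquad m=1+|x^\perp|^2+\min\{r_1^2,r_2^2\}.
\]
Then
\[
\jb{x+s\xi}^2\jb{x+s\eta}^2\ge(m+y_2^2)(m+y_1^2)\ge m\,(m+y_1^2+y_2^2)\ge m\jb x^2 .
\]
Hence $R(x;s\xi,s\eta)\le\max\{\jb{r_1}^{-1},\jb{r_2}^{-1}\}\le1$. As $\int_\R\jb r^{-p}dr\le\frac{2p}{p-1}$, the first integral is at most $\frac{2p}{p-1}\frac{|\xi|+|\eta|}{|\xi||\eta|}$. By \eqref{geometry}, $|\xi|+|\eta|\le\sqrt2|u|$ and $2|\xi||\eta|=|u|^2\sin\theta$, which gives the first bound. The second follows from $\jb{x+su}\ge\jb{x\cdot\hat u+s|u|}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:velocity}]
The inversion $\iota(y)=(y,1)/\jb y^2\in\R^{d+1}$ satisfies $|\iota(y)-\iota(y')|=\frac{|y-y'|}{\jb y\jb{y'}}$, as one sees by expanding the square. The triangle inequality for the images of $v+\xi$, $v$, $v+\eta$ is Ptolemy's inequality
\[
\frac{|\xi-\eta|}{\jb{v+\xi}\jb{v+\eta}}\le\frac{|\xi|}{\jb v\jb{v+\xi}}+\frac{|\eta|}{\jb v\jb{v+\eta}} .
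\]
By \eqref{geometry}, it says that
\begin{equation}\label{Ptolemy}
R(v;\xi,\eta)\le\frac{\cos(\theta/2)}{\jb{v+\xi}}+\frac{\sin(\theta/2)}{\jb{v+\eta}} .
\end{equation}
The map $\sigma\mapsto-\sigma$ exchanges these two terms. Using also $|u|=|\xi|/\cos(\theta/2)$, we bound the integral in the lemma by
\begin{equation}\label{after Ptolemy}
2^{q+1}\iint\frac{\cos^{q-\kappa+d}(\theta/2)}{\sin\theta}\;|\xi|^{\kappa-d}\jb{v+\xi}^{-q}\,d\sigma\,du .
\end{equation}

Next, for Borel functions $\chi,h\ge0$ with $\chi(\theta)$ integrable over the sphere,
\begin{equation}\label{Bobylev}
\iint\chi(\theta)\cos^d(\theta/2)\,h(\xi)\,d\sigma\,du=\int_{\Sp^{d-1}}\chi(\theta)\,d\sigma\int_{\R^d}h(y)\,dy .
\end{equation}
Indeed, if $u=r\omega$ with $|\omega|=1$, then $\xi=\rho n$, where $\rho=r\cos(\theta/2)$ and $n=\frac{\omega+\sigma}{|\omega+\sigma|}$. So the left-hand side is the integral of $\int_0^\infty h(\rho n)\rho^{d-1}d\rho$ against $\chi(\theta)\,d\sigma\,d\omega$. The image of this measure under $(\omega,\sigma)\mapsto n$ is rotation invariant, and comparing total masses shows that it equals $(\int\chi\,d\sigma)\,dn$.

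By \eqref{Bobylev}, $q>\kappa$ and $d\ge3$, the quantity \eqref{after Ptolemy} equals
\[
2^{q+1}L_\kappa(v)\,|\Sp^{d-2}|\int_0^\pi\cos^{q-\kappa}(\theta/2)\sin^{d-3}\theta\,d\theta\le2^{q+1}\pi|\Sp^{d-2}|\,L_\kappa(v).
\]

Finally, let $\kappa\le d$ and $H(y)=|y|^{\kappa-d}\jb y^{-q}$, which is integrable because $0<\kappa<q$. The integrand of $L_\kappa(v)$ is at most $H(y)$ where $|y|\le|v+y|$, and at most $H(v+y)$ elsewhere. Thus $L_\kappa\le2\int H$.
\end{proof}

\subsection{Failure of norm continuity for hard spheres}\label{sec:example}
This example only justifies Remark \ref{rem:corrections}; the proofs above do not use it.

Let $\gamma=1$, $b=\frac12$, $\beta=1$ and $p,q>d$. The letters $c_0,c_1,\dots$ denote positive constants independent of $\alpha$, $t$ and $z$. Let $h=aw\mathbf 1_{\{\alpha|x|\ge1\}}$, where $a=c_0\alpha^d$ is chosen so that $\int h=1$. Put $F_0=(h^{\otimes k})_{k\in\N}$ and $e^{-\mu'}=a$. These data are admissible and $\|F_0\|_{\mu'}=1$. Since $C=c_1/\alpha$, we have $e^\mu=1/(2a)>8C$ for small $\alpha$. The solution of Subsection \ref{sec:construction} satisfies $G=F_0+\D F_0+\D^2G$, and Proposition \ref{prop:contraction} gives $|(\D^2G)^{(1)}|\le(4aC)^2\,2aw$.

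Fix $t\in(0,T]$, and let $z$ satisfy $\alpha|x|<1$ and $|v|\ge1+5/(\alpha t)$. Then $h(z)=0$, so the loss part of $(\D F_0)^{(1)}(t,z)$ vanishes. We bound the gain part from below by restricting it to
\[
\tfrac\pi3\le\theta\le\tfrac{2\pi}3,\qquad|v+\xi|\le1,\qquad4\le\alpha s|u|\le5 .
\]
On this set $|u|\ge|\xi|\ge|v|-1$, so $s\le t$. Also $|u|/2\le|\xi|,|\eta|\le|u|$. It follows that $\alpha|x-s\xi|$ and $\alpha|x-s\eta|$ lie in $[1,6]$, and that $|v+\eta|\le1+|u|\le3+2|v|$. Therefore $h(z[\xi])h(z[\eta])\ge c_2a^2w(z)$. The integral of $B$ over the allowed $s$ is $1/(2\alpha)$. By \eqref{Bobylev}, the allowed $(u,\sigma)$ form a set whose measure is positive and independent of $v$. Altogether, for small $\alpha$,
\[
\frac{g^{(1)}(t,z)-g^{(1)}(0,z)}{w(z)}\ge c_3\frac{a^2}{\alpha}-c_4\frac{a^3}{\alpha^2}\ge\frac{c_3a^2}{2\alpha}.
\]
For every $t>0$ this holds on a set of positive measure, and the lower bound does not depend on $t$. So the solution is not norm continuous at $t=0$, and by Theorem \ref{thm:uniqueness} there is no other.

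\end{document}
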